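\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{DEF}[THM]{Definition}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CONJ}[THM]{Conjecture}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\ket[1]{\lvert #1\rangle}
\newcommand\FF{\mathbb F_2}

\begin{document}
\title{Circle Graphs, Pivot-minors and Fermionic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bravyi and Kitaev showed that a circuit on $n$ fermionic modes can be
simulated on qubits with $O(\log n)$ gates per gate.
We prove that this logarithmic overhead is not necessary:
any $T$ gates can be simulated exactly by
$O((n+T)\log n/\log\log n)$ gates on $O(n)$ qubits.
We also show that the optimal depth of reordering $n$ modes without ancillas
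or measurements is $\Theta(\log n)$, improving on $O(\log^2n)$.
Both results come from a construction for circle graphs, which also shows that
every circle graph on $n$ vertices is a pivot-minor of a subcubic graph on
$O(n\log n/\log\log n)$ vertices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Simulating fermions is one of the main intended uses of a quantum computer.
The difficulty is that operators on different fermionic modes anticommute,
while operators on different qubits commute.
The Jordan--Wigner encoding resolves this by ordering the $n$ modes linearly,
and then a gate on two distant modes may involve all $n$ qubits.
Bravyi and Kitaev~\cite{BK02} reduced the cost to $O(\log n)$ qubit gates per
fermionic gate. There is a natural barrier at this point, since in every fixed
encoding by Pauli operators the average weight of a Majorana operator is at
least $\log_3(2n)$~\cite{JKMN20}.

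Recent work lets the order of the modes change during the computation.
Maskara, Kalinowski, Gonz\'alez-Cuadra and Lukin~\cite{MKGL25} reorder $n$
modes with $O(n\log n)$ gates in depth $O(\log n)$, using $O(n)$ ancillas,
measurements and feed-forward. Constantinides et al.~\cite{Con25} reach depth
$O(\log^2n)$ without these resources. The number of gates per mode is still
logarithmic.

The same bound appears in graph theory. Reordering the modes produces a sign,
and this sign is the quadratic form of a permutation graph.
Permutation graphs are \emph{circle graphs}, which play the role of planar
graphs in the theory of vertex-minors~\cite{GKMW23} and whose graph states are
studied in~\cite{HMPC26}.
Kumabe, Mori and Yoshimura~\cite{KMY24} prepare the graph state of an
$n$-vertex circle graph with $O(n\log n)$ two-qubit gates.
Davies and Jena~\cite{DJ25} do so with $O(n+n\log\omega)$ gates, where $\omega$
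is the clique number.

Two questions therefore arise. Is a logarithmic number of gates per gate
necessary for simulating fermions? And what is the true depth of reordering
them? To our knowledge both were open, and we answer both.

Our result on pivot-minors uses an idea of Hlin\v en\'y, Kwon, Obdr\v z\'alek and
Ordyniak~\cite{HKOO16}. To complement all edges between two sets $X$ and $Y$,
they attach one new vertex to $X$ and another to $Y$, join the two, and pivot
on the new edge. By nesting such gadgets they obtain dense graphs as
vertex-minors or pivot-minors of graphs of bounded tree-depth
(see \cite{KO14} for tree-width).
Circle graphs have unbounded rank-width, so no bound on depth or width is
possible for them. We minimise the \emph{number} of auxiliary vertices instead.
In a circuit, the auxiliary vertex attached to $X$ corresponds to a qubit holding the
parity of $X$, and the edge between two auxiliary vertices to a
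controlled-$Z$ gate. The new ingredient is that any number of copies of one
small permutation graph can be replaced by a single copy at linear cost
(Lemma~\ref{lem:merge}).

We first realise the quadratic form of any circle graph by a circuit of depth
$O(\log n)$ with $O(n+n\log\omega/\log\log n)$ gates and no ancillas
(Theorem~\ref{thm:circle}). This is linear whenever $\omega$ is
polylogarithmic, and it gives small subcubic graphs containing circle graphs as
pivot-minors (Corollary~\ref{cor:pivot}).
It follows that the optimal depth of reordering is $\Theta(\log n)$
(Theorem~\ref{thm:reorder}).
We then simulate arbitrary fermionic circuits, including entirely sequential
ones, with $O(\log n/\log\log n)$ gates per gate (Theorem~\ref{thm:main}).
The encoding changes over time, which is why the barrier above does not apply.
We do not determine the optimal gate overhead; in particular, we do not know
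whether it is constant.

Several tools are borrowed. Splitting a permutation by the digits of its values
is the divide-and-conquer method of the papers cited above, and cutting words
into short pieces is familiar from counting inversions~\cite{CP10}.
Treating equal short pieces together is the ``Four Russians'' method, used for
linear circuits in~\cite{PMH08}. Passing between the row order and the column
order of a grid is known to be cheap~\cite{JSKSB18}.
Working on qubits in an unknown state goes back to~\cite{Bar95}, and the
auxiliary modes of Section~\ref{sec:fermions} are those of Ball~\cite{Ball05}
and of Verstraete and Cirac~\cite{VC05}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and \emph{subcubic} means of maximum degree at
most three. Logarithms are binary, and in asymptotic bounds we assume $n\ge4$.
A \emph{form} is a polynomial over $\FF$ of degree at most two with no constant
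term. The form of a graph $G$ is
\[ q_G(x)=\sum_{uv\in E(G)}x_ux_v . \]

\subsection*{Circle Graphs and Pivot-minors}
Take a sequence in which every vertex occurs exactly twice, and join $u$ and $v$
when their occurrences alternate. The graphs arising in this way are the
\emph{circle graphs}. They are closed under induced subgraphs.

\begin{THM}[Davies and McCarty \cite{DM21}]\label{thm:chi}
A circle graph of clique number $\omega$ has chromatic number at most
$7\omega^2$.
\end{THM}

A \emph{pivot-minor} is obtained by pivoting edges and deleting
vertices~\cite{Oum05}. We need just one property of pivoting.
If $G$ has adjacency matrix $(a_{ij})$ and $uv\in E(G)$, then pivoting $uv$ and
deleting $u,v$ yields the graph with adjacencies
\begin{equation}\label{eq:pivot}
 a_{ij}+a_{iu}a_{jv}+a_{iv}a_{ju}\pmod 2\qquad(i\ne j).
\end{equation}

\subsection*{Circuits}
A \emph{circuit} consists of unitary gates, each acting on one qubit or on an
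arbitrary pair of qubits. Its \emph{depth} is the number of layers of gates with
disjoint supports. Every unitary on a bounded number of qubits is exactly a
product of a bounded number of gates~\cite{Bar95}.

On a basis state $\ket x$, a CNOT gate adds one bit $x_u$ to another bit $x_v$,
and a CZ gate multiplies the state by $(-1)^{x_ux_v}$.
A \emph{phase circuit} uses only these two kinds of gates. It therefore maps
$\ket x$ to $(-1)^{F(x)}\ket{Ax}$, for a form $F$ and an invertible matrix $A$.

\begin{DEF}\label{def:realise}
A phase circuit on $N+W$ qubits \emph{realises} a form $q$ in $N$ variables
with \emph{workspace} $W$ if it maps $\ket{x,0}$ to $(-1)^{q(x)}\ket{x,0}$ for
every $x\in\FF^N$.
\end{DEF}

Running such circuits one after another adds their forms.
The first part of the next lemma is the prefix circuit of Brent and
Kung~\cite{BrK82}.

\begin{LEM}\label{lem:sums}
\begin{enumerate}[\quad a)]
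\item The bits $x_1,\dots,x_t$ can be replaced by their prefix sums using
$O(t)$ CNOT gates in depth $O(\log 2t)$.
\item Let $S_1,\dots,S_p$ be disjoint sets of at most $t$ qubits each, and let
$y_1,\dots,y_p$ be further qubits. The sum of the bits in $S_i$ can be added to
$y_i$ for all $i$, leaving the other bits unchanged, using
$O(\sum_i\abs{S_i})$ CNOT gates in depth $O(\log2t)$.
\end{enumerate}
\end{LEM}
\begin{proof}
a) Add each $x_{2i-1}$ to $x_{2i}$, recurse on the even positions, and then add
each position $2i$ to position $2i+1$.

b) Apply a) to each nonempty $S_i$, add the last prefix sum to $y_i$, and undo
the prefix sums.
\end{proof}

If the $y_i$ start at zero, we say that b) \emph{writes} the sums.
A second application \emph{erases} them.

\subsection*{Fermions}
A system of $n$ \emph{modes} has creation operators $a_i^\dagger$, which
anticommute with each other. Given an order $1,\dots,n$ of the modes, the
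\emph{Jordan--Wigner encoding} identifies the state
$(a_1^\dagger)^{x_1}\cdots(a_n^\dagger)^{x_n}\ket{\mathrm{vac}}$ with the basis
state $\ket x$ of $n$ qubits. The two \emph{Majorana operators} of mode $i$ then
become
\[ \gamma_i=Z_1\cdots Z_{i-1}X_i,\qquad \gamma_i'=Z_1\cdots Z_{i-1}Y_i , \]
where $X_j,Y_j,Z_j$ are the Pauli operators on qubit $j$.
The Majorana operators are pairwise anticommuting self-adjoint involutions.

An operator is \emph{even on} a set $S$ of modes if it is a linear combination
of products of an even number of Majorana operators of modes in $S$.
A \emph{fermionic gate} is a unitary that is even on a set of at most $k$ modes.
Here $k$ is a fixed constant, on which the bounds in
Section~\ref{sec:fermions} may depend. A \emph{fermionic circuit} consists of
layers of such gates on disjoint sets of modes.
Two facts follow directly from the definitions.
\begin{enumerate}[(J1)]
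\item If $S$ is an interval of the order, then an operator even on $S$ acts only
on the qubits of $S$, because the factors $Z_j$ preceding $S$ cancel.
\item To \emph{reorder} the modes, that is, to pass from the encoding in an
order $O$ to the encoding in an order $O'$, one multiplies $\ket x$ by
$(-1)^{q_G(x)}$ and permutes the qubits. Here $G$ joins the pairs of modes on
which $O$ and $O'$ disagree. In particular, exchanging two consecutive modes
takes one gate.
\end{enumerate}
The graph in (J2) is a circle graph, as shown by the sequence $O$ followed by
the reverse of $O'$.

\section{From Circle Graphs to Grids}\label{sec:grids}

In this section we write the form of a circle graph as a sum of few very regular
forms. It is convenient to pass to words first. For a word $w=w_1\cdots w_N$
over an ordered alphabet, let
\[ q_w(x)=\sum_{i<j,\ w_i>w_j}x_ix_j . \]

\begin{LEM}\label{lem:word}
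Let a circle graph $G$ be given by a sequence $v_1,\dots,v_{2n}$, and fix a
proper colouring of $G$ by integers. If $w_i$ is the colour of $v_i$, then
$q_G(x)=q_w(x_{v_1},\dots,x_{v_{2n}})$.
\end{LEM}
\begin{proof}
Two positions of equal colour contribute nothing, and vertices of equal colour
are non-adjacent. Let $u$ have a larger colour than $v$. The coefficient of
$x_ux_v$ on the right counts the pairs in which an occurrence of $u$ precedes an
occurrence of $v$. An occurrence of $v$ is in an odd number of these pairs
exactly when it lies between the two occurrences of $u$. So the count is odd
exactly when $u$ and $v$ alternate.
\end{proof}

For a rectangular array $y=(y_{a,c})$ with rows $a$ and columns $c$, let $r(y)$
be its vector of row sums, and define its \emph{grid form} by
\[ \Gamma(y)=\sum_{c<c',\ a>a'}y_{a,c}\,y_{a',c'} . \]
This is the form of the complement of the comparability grid of~\cite{GKMW23}.
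Grid forms allow us to cut a word into pieces, and also to merge equal pieces.

\begin{LEM}\label{lem:cut}
Cut a word $u$ into consecutive pieces $u^1,\dots,u^K$, and cut its vector $x$
of variables accordingly into $x^1,\dots,x^K$. Let $y_{a,c}$ be the sum of the
variables at the occurrences of the letter $a$ in $u^c$. Then
\[ q_u(x)=\sum_{c=1}^K q_{u^c}(x^c)+\Gamma(y). \]
\end{LEM}
\begin{proof}
The sum accounts for the pairs of positions within one piece. A letter $a$ in
$u^c$ and a letter $a'$ in $u^{c'}$, with $c<c'$, contribute to $q_u$ exactly
when $a>a'$. These pairs make up $\Gamma(y)$.
\end{proof}

\begin{LEM}\label{lem:merge}
Let $\tau$ be a word of length $p$, and let $z$ be an array with $p$ rows and
with columns $z^1,\dots,z^K$. Let $z'$ be obtained by sorting the rows $i$ of
$z$ by $\tau_i$, keeping the original order in case of ties. Then
\[ \sum_{c=1}^K q_\tau(z^c)=\Gamma(z)+\Gamma(z')+q_\tau(r(z)). \]
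\end{LEM}
\begin{proof}
No term involves a product of two entries from the same row. So let $i<j$, and
compare the coefficients of $z_{i,c}z_{j,d}$.

If $\tau_i\le\tau_j$, then the rows $i,j$ have the same order in $z$ and $z'$.
The coefficients in the two grid forms cancel, and all the other coefficients
are zero.

If $\tau_i>\tau_j$, then the two rows change their order. The product occurs in
$\Gamma(z)$ exactly when $d<c$, in $\Gamma(z')$ exactly when $c<d$, and in
$q_\tau(r(z))$ always. Hence its coefficient on the right is $1$ exactly when
$c=d$, and the same holds on the left.
\end{proof}

\begin{DEF}\label{def:family}
An \emph{$m$-family} on $N$ variables is a collection of arrays such that
\begin{enumerate}[i.]
\item each array has at most $m$ rows, and there are at most $2N$ entries in
total;
\item each entry is a sum of at most $m$ variables (possibly none), and no
variable occurs in two entries;
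\item at most $(m+1)^m$ of the arrays are \emph{marked}, each by a word whose
length is its number of rows.
\end{enumerate}
The \emph{value} of the family is the sum of $\Gamma(y)$ over all its arrays
$y$, plus $q_\tau(r(y))$ for every array $y$ marked by a word $\tau$.
\end{DEF}

\begin{PROP}\label{prop:families}
Let $m\ge2$, and let $w$ be a word over $\{0,\dots,\chi-1\}$. Then $q_w$ is the
sum of the values of $3\lceil\log\chi/\log m\rceil$ many $m$-families.
\end{PROP}
\begin{proof}
Write the letters in base $m$ with $L=\lceil\log\chi/\log m\rceil$ digits, most
significant first. For $1\le l\le L$, partition the positions of $w$ according
to the first $l-1$ digits of their letters. Reading the $l$-th digits along each
class gives a word over $\{0,\dots,m-1\}$, whose variables are those of the
class. Let $U_l$ be the collection of these words. Two letters are compared by
the first digit in which they differ, so
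\[ q_w=\sum_{l=1}^L\ \sum_{u\in U_l}q_u . \]

Fix $l$. Cut every $u\in U_l$ into pieces of length $m$, the last possibly
shorter, and apply Lemma~\ref{lem:cut}. If $u$ has only one piece, then its grid
form is zero and we discard the array. Otherwise the array has
$m\lceil\abs u/m\rceil\le2\abs u$ entries. The retained arrays form our first
family.

It remains to express the sum of the forms of all the pieces. Group the pieces
of all words in $U_l$ according to the word $\tau$ that they spell. There are at
most $(m+1)^m$ groups. Apply Lemma~\ref{lem:merge} to each group, taking the
variables of one piece as one column. The arrays $z$, each marked by its $\tau$,
form the second family, and the arrays $z'$ form the third.
\end{proof}

\section{Small Circuits and small Pivot-minor Hosts}\label{sec:circuits}

We now turn the decomposition into a circuit. We allow linear workspace at
first and remove it afterwards.

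\begin{LEM}\label{lem:grid}
The grid form of an array of $M$ variables can be realised with workspace $M$,
with $O(M)$ gates and in depth $O(\log2M)$.
\end{LEM}
\begin{proof}
Copy the array $y$ to the workspace. Apply Lemma~\ref{lem:sums}\,a) to all
columns of the copy, and then to all its rows read from right to left. The copy
now holds $s_{a,c}=\sum_{a'\le a,\ c'\ge c}y_{a',c'}$. We have
$\Gamma(y)=\sum y_{a,c}\,s_{a-1,c+1}$, where the sum is over those $(a,c)$ for
which both factors exist. Apply one layer of CZ gates to these pairs, and undo
the CNOT gates.
\end{proof}

Applying Lemma~\ref{lem:grid} to the families one by one would give the right
number of gates, but too large a depth. We avoid this by postponing the
long-range part of every grid form and executing all these parts together.

\begin{LEM}\label{lem:workspace}
Let $w$ be a word of length $N\ge4$ over $\{0,\dots,\chi-1\}$, where
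$\chi\le N$. Then $q_w$ can be realised with workspace $O(N)$, with
$O(N+N\log\chi/\log\log N)$ gates and in depth $O(\log N)$.
\end{LEM}
\begin{proof}
For bounded $N$ we use one CZ gate per monomial. So let $N$ be large, and put
\[ m=\Bigl\lfloor\frac{\log N}{2\log\log N}\Bigr\rfloor,\qquad
   t=\lceil\log N\rceil . \]
Then $m\ge2$, $\log m\ge\frac12\log\log N$ and $(m+1)^m\le\sqrt N$.
Proposition~\ref{prop:families} provides $\Lambda$ families, where
\[ \Lambda=O(1+\log\chi/\log\log N)=O(\log N/\log\log N). \]

Cut each array $y$ into \emph{tiles} of $t$ consecutive columns, the last
possibly narrower. Let $\hat y$ be the array whose $j$-th column consists of the
row sums of the $j$-th tile. By distinguishing pairs of entries in the same tile
from pairs in different tiles, we get
\begin{equation}\label{eq:tiles}
 \Gamma(y)=\sum_{\text{tiles }y'\text{ of }y}\Gamma(y')+\Gamma(\hat y),
 \qquad r(y)=r(\hat y).
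\end{equation}
Call $y$ \emph{large} if it is marked or has at least two tiles. For every other
array, $\Gamma(\hat y)=0$.

An array with $K>t$ columns has at most $2K/t$ tiles. Hence, within one family,
the arrays $\hat y$ with $y$ large have at most
$4N/t+m\sqrt N=O(N/\log N)$ entries. Over all families there are $O(N)$ such
entries, and we reserve a work qubit for each. The circuit has three stages.
\begin{enumerate}[i.]
\item Process the families one at a time. Write the entries of the current
family, by Lemma~\ref{lem:sums}\,b). Apply Lemma~\ref{lem:grid} to all its tiles
in parallel. For every large $y$, write $\hat y$ to its reserved qubits. Then
erase the entries of the family. Each family takes $O(N)$ gates and depth
$O(\log mt)=O(\log\log N)$. Apart from the reserved qubits it uses $4N$ work
qubits, which return to zero and are reused.

\item Process the large arrays of all families in parallel. Apply
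Lemma~\ref{lem:grid} to each $\hat y$. If $y$ is marked by $\tau$, also write
$r(\hat y)$, apply one CZ gate for each monomial of $q_\tau$, and erase
$r(\hat y)$. The gates for the forms $q_\tau$ number at most
$\Lambda\sqrt N\,m^2=O(N)$, and they fit into $O(m)$ layers. So this stage has
workspace $O(N)$, uses $O(N)$ gates and has depth $O(\log N)$.

\item Repeat stage i.\ without the applications of Lemma~\ref{lem:grid}. This
erases the reserved qubits.
\end{enumerate}
By \eqref{eq:tiles}, the circuit realises the sum of the values of the families,
which is $q_w$. It has $O(N+\Lambda N)$ gates and depth
$O(\Lambda\log\log N+\log N)=O(\log N)$.
\end{proof}

The workspace need not be initialised to zero, as the next lemma shows.

\begin{LEM}\label{lem:borrow}
Suppose that a form $q$ in $N$ variables is realised by a circuit on $M$ qubits
in total, with $s$ gates and depth $d$. Then there is a phase circuit on $N+2M$
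qubits, with $O(s+M)$ gates and depth $O(d+1)$, which maps $\ket{x,b,c}$ to
$(-1)^{q(x)}\ket{x,b,c}$ for all $x\in\FF^N$ and all $b,c\in\FF^M$.
\end{LEM}
\begin{proof}
Append to the given circuit its own CNOT gates in reverse order. The resulting
circuit $C$ maps every $\ket v$ to $(-1)^{F(v)}\ket v$, where $F$ is a form with
$F(x,0)=q(x)$. Let $a=(x,0)\in\FF^M$. Third differences of a form vanish and
$F(0)=0$, so
\[ q(x)=F(a)=F(b)+F(c)+F(b+c)+F(a+b)+F(a+c)+F(a+b+c). \]
Each of the six arguments on the right can be produced in the register of $b$ or
of $c$ by at most two layers of CNOT gates. For each of them in turn, produce
it, apply $C$ to that register, and undo these layers.
\end{proof}

\begin{THM}\label{thm:circle}
Let $G$ be a circle graph with $n$ vertices and clique number $\omega$. Then
$q_G$ can be realised without workspace, in depth $O(\log n)$ and with
\[ O\Bigl(n+\frac{n\log\omega}{\log\log n}\Bigr) \]
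gates.
\end{THM}
\begin{proof}
Consider an induced subgraph with $p\ge2$ vertices. By Theorem~\ref{thm:chi}, it
has a proper colouring with at most $\min(p,7\omega^2)$ colours. Copy each
variable to two work qubits, apply Lemmas~\ref{lem:word}
and~\ref{lem:workspace}, and erase the copies. This realises the form of the
subgraph on at most $\kappa p$ qubits in total, for an absolute integer constant
$\kappa$.

Let $h=4(2\kappa+1)$. We may assume $n\ge h$. Partition $V(G)$ into sets
$V_1,\dots,V_h$ whose sizes differ by at most one. Then
\[ q_G=\sum_{i<j}q_{G[V_i\cup V_j]}, \]
since an edge between two parts is counted once, while an edge inside a part is
counted $h-1$ times, and $h-1$ is odd. A set $V_i\cup V_j$ has size $p$ with
$n/h\le p\le4n/h$. So at least $2\kappa p$ qubits lie outside it, and they can
serve as the registers $b,c$ of Lemma~\ref{lem:borrow}. We run the resulting
$\binom h2$ circuits one after another. Each satisfies the required bounds, as
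$p=\Theta(n)$.
\end{proof}

Applied to the uniform superposition, this circuit prepares the graph state of
$G$. It can also be converted back into a graph, by the gadget
of~\cite[Section~5]{HKOO16}.

\begin{LEM}\label{lem:host}
Let $G$ have $n$ vertices. If $q_G$ is realised with $s$ gates and without
workspace, then $G$ is a pivot-minor of a subcubic graph on $n+4s$ vertices.
\end{LEM}
\begin{proof}
We build a graph $H$, keeping a \emph{current} vertex for every qubit. We start
with the vertices of $G$ and no edges. For a gate on qubits whose current
vertices are $a$ and $b$, add new current vertices $a',b'$ and their
\emph{partners} $a^\circ,b^\circ$, together with the paths $a\,a^\circ a'$ and
$b\,b^\circ b'$. Add also the edge $ab$ if the gate is a CZ gate, and the edge
$ab^\circ$ if it is a CNOT gate adding $a$ to $b$. The final graph $H$ is
subcubic.

For a new vertex $y$ with partner $y^\circ$, the terms of $q_H$ containing
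$x_{y^\circ}$ add up to $x_{y^\circ}(x_y+\ell_y)$. Here $\ell_y$ is the sum of
one or two earlier variables which gives the value of that qubit after the gate.
By \eqref{eq:pivot}, pivoting $y^\circ y$ and deleting both its ends has the same
effect on the form, up to linear terms, as substituting $\ell_y$ for $x_y$.

Do this for all pairs, in the reverse order of their creation. The partners not
yet treated keep their neighbourhoods, since they are not adjacent to the
substituted vertex and occur in no $\ell_y$. In the end every variable has been
replaced by the value of its qubit as a function of the input. Only the terms
coming from the CZ gates survive, and their sum is $q_G$. Thus the remaining
graph is $G$.
\end{proof}

\begin{COR}\label{cor:pivot}
Every circle graph with $n$ vertices and clique number $\omega$ is a pivot-minor
of a subcubic graph on $O(n+n\log\omega/\log\log n)$ vertices.
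\qed
\end{COR}

\section{Fermionic Circuits with small Overhead}\label{sec:fermions}

We return to the two questions from the introduction, beginning with the depth.

\begin{THM}\label{thm:reorder}
Any reordering of $n$ modes can be performed on $n$ qubits by a circuit with
$O(n\log n/\log\log n)$ gates and depth $O(\log n)$. Some reordering requires
depth at least $\log(n-1)$, even if ancillas are allowed.
\end{THM}
\begin{proof}
We use (J2). The sign is produced by Theorem~\ref{thm:circle}. The permutation
of the qubits is a product of two involutions, so it takes two layers of swaps.

For the lower bound, move the first mode to the end. Let the first input qubit
be $(\ket0+\ket1)/\sqrt2$, and let the others be $\ket{x_2},\dots,\ket{x_n}$.
The last output qubit is then $(\ket0+(-1)^{x_2+\dots+x_n}\ket1)/\sqrt2$, which
depends on each of $x_2,\dots,x_n$. In depth $d$, an output qubit depends on at
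most $2^d$ input qubits.
\end{proof}

By (J1), one layer of fermionic gates can be executed in constant depth once the
modes of each gate are consecutive. So a fermionic circuit of depth $D$ can be
simulated on exactly $n$ qubits in depth $O(D\log n)$.

A reordering for every layer is wasteful if the layers contain few gates. We now
make two reorderings serve many gates, however these depend on each other.
A circuit \emph{simulates} a fermionic circuit with Jordan--Wigner image $V$ if
it maps $\ket\psi\otimes\ket0$ to $V\ket\psi\otimes\ket0$ for every state
$\ket\psi$.

\begin{LEM}\label{lem:batch}
A fermionic circuit on $n$ modes with $b$ gates and depth $d$ can be simulated
on $N=O(n+b)$ qubits, with $O(N\log N/\log\log N)$ gates and in depth
$O(d+\log N)$.
\end{LEM}
\begin{proof}
For every gate $g$, acting on modes $i_1,\dots,i_p$, and for $2\le j\le p$, add
two \emph{auxiliary} modes $\alpha$ and $\beta$. Assign $\alpha$ to $i_1$ and
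$\beta$ to $i_j$, and put $s_{g,j}=\sqrt{-1}\,\gamma_\alpha\gamma_\beta$.
The operators $s_{g,j}$ are self-adjoint involutions. They commute with each
other and with all Majorana operators of the original modes.

Start with the order $O$ which lists the original modes first and then the
auxiliary pairs, one after another. By (J1), each $s_{g,j}$ acts on its own two
qubits, and it is not a scalar. So one layer of gates brings the auxiliary
qubits to a state $\ket\phi$ fixed by all the $s_{g,j}$.

By Theorem~\ref{thm:reorder}, pass to an order in which each original mode is
directly followed by the auxiliary modes assigned to it, listed in the order of
their gates. We execute the gates layer by layer and maintain two conditions:
\begin{enumerate}[i.]
\item the state is fixed by all the $s_{g,j}$;
\item each original mode is directly followed by its auxiliary modes of the
gates not yet executed, in the order of these gates.
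\end{enumerate}

Let $g$ be the next gate, with unitary $U$ and modes $i_1,\dots,i_p$. In the
expansion of $U$, multiply each Majorana operator of the mode $i_j$ by
$s_{g,j}$, for $2\le j\le p$. Call the result $\widetilde U$. This substitution
preserves the anticommutation relations and adjoints, so $\widetilde U$ is
unitary. By i., $\widetilde U$ acts on the current state as $U$ does, and
condition i.\ is preserved.

Let $I_j$ consist of $i_j$ and the auxiliary modes of $g$ assigned to $i_j$. By
ii., this is an interval. Take a monomial of $U$ with $e_j$ factors from the
mode $i_j$, so that $\sum_je_j$ is even. After the substitution it has $2e_j$
factors from $I_j$ for $j\ge2$, and $\sum_je_j$ factors from $I_1$. Up to a
scalar, it is therefore a product of operators even on $I_1,\dots,I_p$.
By (J1), $\widetilde U$ acts only on the at most $3k-2$ qubits of these
intervals, and so it takes $O(1)$ gates.

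After applying $\widetilde U$, move each $i_j$ to the end of $I_j$ by exchanging
consecutive modes. This restores ii.\ with $O(1)$ gates. Different gates of one
layer use disjoint intervals, so they can be executed in parallel.

Finally, return to the order $O$ by Theorem~\ref{thm:reorder}. The original
modes come first in $O$, so the state is now $V\ket\psi\otimes\ket\phi$. Undo the
preparation of $\ket\phi$.
\end{proof}

Cutting a long circuit into batches yields our main result.

\begin{THM}\label{thm:main}
Let $n\le b\le n^2$. Every fermionic circuit on $n$ modes with $T$ gates and
depth $D$ can be simulated on $O(b)$ qubits, with
\[ O\Bigl((n+T)\frac{\log n}{\log\log n}\Bigr) \]
gates and in depth $O\bigl(D+(1+T/b)\log n\bigr)$.
\end{THM}
\begin{proof}
List the gates layer by layer and cut the list into batches of $b$ gates, the
last possibly smaller. There are at most $1+T/b$ batches. Consecutive batches
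share at most one layer, so their depths add up to at most $D+T/b$.
Apply Lemma~\ref{lem:batch} to each batch, reusing the ancillas. The numbers $N$
in these applications lie between $n$ and $O(n^2)$, and their sum is $O(n+T)$.
\end{proof}

We may assume that every mode is used by some gate, and then $n\le kT$. Thus the
choice $b=n$ gives $O(\log n/\log\log n)$ gates per gate on $O(n)$ qubits.
Since $T\le nD$, the choice $b=\lceil n\log n\rceil$ gives the same number of
gates in depth $O(D+\log n)$, on $O(n\log n)$ qubits.

\section{Conclusions}

Two further questions suggest themselves. One can be answered at once, and the
other remains open.

The lower bound in Theorem~\ref{thm:reorder} concerns unitary circuits.
The model of~\cite{MKGL25} also allows measurements and feed-forward, and one
may ask whether depth $O(\log n)$ is optimal there too. It is not.
By gate teleportation~\cite{GC99}, a Clifford circuit with $s$ gates on $n$
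qubits can be executed in constant quantum depth on $O(n+s)$ qubits, using
measurements and classically computed Pauli corrections.

\begin{PROP}
With $O(n)$ reusable ancillas, measurements and feed-forward, any reordering of
$n$ modes can be performed in quantum depth $O(\log n/\log\log n)$.
\end{PROP}
\begin{proof}
The circuit of Theorem~\ref{thm:reorder} consists of CNOT, CZ and swap gates,
which are Clifford gates. Cut it into $O(\log n/\log\log n)$ parts of at most
$n$ gates, and execute each part by gate teleportation.
\end{proof}

The remaining question is whether the factor $\log n/\log\log n$ can be removed
altogether. Our method stops because Lemma~\ref{lem:merge} helps only when the
pieces are short enough to repeat. Counting gives no superlinear lower bound,
since there are only $2^{O(n\log n)}$ circle graphs on $n$ vertices.
We nevertheless expect that one exists.

\begin{CONJ}
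For every constant $c$ there is a circle graph $G$ which is not a pivot-minor of
any subcubic graph on at most $c\,\abs{V(G)}$ vertices.
\end{CONJ}

\end{document}
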